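\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem,tikz}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\medskip\textit{\textbf{#1}}}

\begin{document}
\title{Robust mediation on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite Bayesian games whose players are the nodes of a communication network. Every player may have private information and a decision to take. We characterize the networks on which cheap talk can replace a mediator in all such games, exactly, in bounded time and \emph{robustly}, that is, even if a different player deviates at each stage. This is possible if and only if the network has at least four nodes, is 2-connected, and has no link whose two endpoints disconnect it. Adding a link can therefore destroy robustness; if links can be closed, four nodes and 2-connectivity are necessary and sufficient. The implementation can be made to remain an equilibrium after mistakes if and only if the network is 3-connected. It can be made robust to $k$ deviators per stage who observe the entire past if and only if the network is $(2k+1)$-connected.
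\end{abstract}

\maketitle

\section{Introduction}

In an organization, both information and decisions are dispersed. A sales unit knows demand and sets prices, a plant knows costs and sets output, and the managers between them have information and decisions of their own. The most that communication can achieve is described by a mediator, who collects confidential reports and makes confidential recommendations (Forges, 1986; Myerson, 1986). Organizations rarely have such a person. Their members talk to a few colleagues, pursue their own interests and make mistakes. Which communication networks can do the mediator's job?\medskip

Laclau, Renou and Venel (2020, 2024) answer this question when one player has all the information and another takes the only decision. Two disjoint paths between them suffice, and the outcome is \emph{robust}: it survives one deviation at every stage, even if the identity of the deviator changes. Their construction discloses the state to two intermediaries, which is harmless because intermediaries do not act. In a general game, every intermediary is a decision maker, and what he overhears may change what he wants to do.\medskip

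This paper answers the question for all finite Bayesian games. As in their model, players can broadcast to any group of neighbors. We obtain three characterizations.
\begin{enumerate}[label=(\arabic*)]
\item All communication equilibria of all games can be robustly implemented if and only if the network has at least four nodes, is 2-connected, and has no \emph{separating link}, that is, no link whose two endpoints disconnect it. A designer who can close links needs only four nodes and 2-connectivity.
\item The implementation can also be made \emph{credible}, in the sense that it remains an equilibrium after mistakes, if and only if the network is 3-connected.
\item It can be made robust to $k$ deviators per stage, who act jointly and know all types and all past messages, if and only if the network is $(2k+1)$-connected.
\end{enumerate}
The implementation is exact. It requires no punishments, no full support and no rational parameters, and the number of stages depends only on the number of players.

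\begin{figure}[h]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,minimum size=7mm,inner sep=0pt}]
\foreach \x/\t in {0/a,5/b,10/c}{
\node (s\t) at (\x,3) {$s$};
\node (u\t) at (\x-1.5,1.5) {$u$};
\node (v\t) at (\x+1.5,1.5) {$v$};
\node (r\t) at (\x,0) {$r$};
\draw (s\t)--(u\t)--(r\t)--(v\t)--(s\t);}
\draw (ub)--(vb); \draw (uc)--(vc); \draw (sc)--(rc);
\end{tikzpicture}
\caption{Robust mediation is possible on the left and impossible in the middle. On the right it is possible and credible.}
\label{fig}
\end{figure}

Figure \ref{fig} shows where the difficulty lies. On the circle, suppose that $s$ and $r$ must coordinate on a random bit that neither $u$ nor $v$ may learn. Player $s$ can send one random bit along each side and use their sum. But then either intermediary can change the result, while sending the same bit along both sides would disclose it. The players can add checks, but one deviator may alter a value and the next may cover for him. Successive deviators can also pass on what they know. In the middle network, this prevents $s$ from transmitting even a public bit to $r$. Dual reporting lines are thus enough for any problem of coordination, provided that two managers who jointly control a flow of information have no direct line to each other.

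\head{Related literature.} The replacement of a mediator by cheap talk goes back to Forges (1990) and B\'ar\'any (1992), who use four players. Gerardi (2004) and Geffner and Halpern (2024) obtain sequential equilibria. Kuwahara (2026) shows that, with real-valued messages to arbitrary groups, three players can implement in Nash equilibrium every communication equilibrium of every finite game. In these papers everyone can talk to everyone. Renou and Tomala (2012) and Rivera (2018) consider incomplete networks, but keep a trusted designer or mediator at one node. The closest work is that of Laclau, Renou and Venel, from whom we take the communication model, the notion of robustness, and the use of continuous keys to make errors have probability zero.

In computer science, Dolev et al.\ (1993) show that $2k+1$ disjoint paths are needed for transmission against $k$ faulty nodes with private messages. Franklin and Wright (2000) show that $k+1$ paths suffice with local broadcast and a small probability of error. Khan, Naqvi and Vaidya (2019) study consensus under local broadcast. Channels of this kind can be combined with secure computation (Ben-Or, Goldwasser and Wigderson, 1988), but the faulty nodes must then be fixed: a moving adversary can visit every node while a single message is in transit. Moving faults were introduced by Santoro and Widmayer (1989) and Ostrovsky and Yung (1991). David et al.\ (2023) obtain secure computation against an adversary who moves at every round, when all parties are connected and can erase their memory. Our players have perfect recall and talk only to their neighbors. Credibility is related to the requirement of Alon, Omri and Paskin-Cherniavsky (2020) that an attack should not leak information to honest parties.

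We borrow several tools. Keys broadcast by intermediaries and used in affine authentication tags are due to Franklin and Wright (2000). We compute on replicated shares as in Maurer (2006) and Dalskov, Escudero and Keller (2021), and we check products as in Cramer et al.\ (1999). Kuwahara (2026) also generates arbitrary probabilities from bits sent in parallel. Our impossibility proofs use copies of the network, as in Fischer, Lynch and Merritt (1986), and one of them uses the residual-function idea of Halevi, Lindell and Pinkas (2011), in a database game similar to Kuwahara's.

\section{Robust mediation}

\subsection{The problem} All spaces are standard Borel, and all maps and kernels are Borel. A set of nodes \emph{separates} a graph if removing it leaves a disconnected graph. A graph is \emph{$c$-connected} if it has more than $c$ nodes and no separating set of fewer than $c$ nodes. A link is \emph{separating} if its two endpoints form a separating set.

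\head{Mediated communication.} The players are $I=\{1,\dots,n\}$, with $n\ge 2$. A \emph{game} consists of finite sets of types $\Theta_i$ and actions $A_i$, a prior $\nu$ on $\Theta=\prod_i\Theta_i$, and payoffs $g_i:\Theta\times A\to\mathbb R$, where $A=\prod_iA_i$. A map $\varphi:\Theta\to\Delta(A)$ is a \emph{communication equilibrium} if
\[
\sum_{\theta_{-i},a}\nu(\theta)\,\varphi(a|\theta)\,g_i(\theta,a)\ \ge\ \sum_{\theta_{-i},a}\nu(\theta)\,\varphi(a|\theta_i',\theta_{-i})\,g_i(\theta,f(a_i),a_{-i})
\]
for all $i$, all $\theta_i,\theta_i'\in\Theta_i$ and all $f:A_i\to A_i$.

\head{Communication on a network.} The players are the nodes of an undirected network $\N$, and $\N_i$ is the set of neighbors of $i$. Messages belong to an uncountable space $M$, say $[0,1]$. After learning their types, the players talk for $T<\infty$ stages. At each stage, simultaneously, each player $i$ \emph{broadcasts} one message to each non-empty group $N\subseteq\N_i$. All members of $N$ observe the sender, the group and the same message, and nobody else observes it. A private message is a broadcast to a singleton. After stage $T$, the players choose their actions simultaneously. They have perfect recall and use behavioral strategies.

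\head{Deviations.} Fix a strategy profile $\sigma$ and an integer $k\ge1$. A profile $\sigma'$ belongs to $\Sigma_k(\sigma)$ if there are sets $D_1,\dots,D_T$ of at most $k$ players each, such that the players outside $D_t$ follow $\sigma$ at stage $t$, and all players follow $\sigma$ when choosing actions. We say that the members of $D_t$ \emph{deviate} at stage $t$. They condition only on their own types and histories.

The larger set $\Sigma_k^+(\sigma)$ of \emph{informed} deviations is defined in the same way, except that the members of $D_t$ choose their messages jointly, as a random function of the whole type profile and of all messages sent in the network before stage $t$.

A player who imitates another type from start to finish cannot be prevented from changing the outcome. We require that misreporting be the only thing deviators can achieve, and that it be possible at a single stage only.

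\begin{definition}[Robust implementation]\label{def:robust}
Let $\Sigma$ be $\Sigma_k$ or $\Sigma_k^+$. A Nash equilibrium $\sigma$ implements $\varphi$ robustly against $\Sigma$ if there are a stage $t^*$ and a $\Theta$-valued function $\hat\theta$ of the types and of the messages sent at stages $t\le t^*$ such that, under every $\sigma'\in\Sigma(\sigma)$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\hat\theta_i=\theta_i$ almost surely, for every $i\notin D_{t^*}$;
\item conditional on $(\theta,\hat\theta)$, the action profile has law $\varphi(\cdot|\hat\theta)$.
\end{enumerate}
Robust mediation against $\Sigma$ is possible on $\N$ if every communication equilibrium of every game can be implemented in this way, for some $T$. When $\Sigma$ is not mentioned, it is $\Sigma_1$.
\end{definition}

We call $t^*$ the \emph{report stage} and $\hat\theta$ the \emph{reports}. Definition \ref{def:robust} concerns outcomes after deviations. The next definition concerns incentives. A \emph{list of mistakes} specifies, for some triples $(i,N,t)$, a fixed message that $i$ sends to $N$ at stage $t$ whatever his strategy. At most $k$ players appear in the list at any stage. The list is \emph{innocent} if $\hat\theta=\theta$ almost surely when it is imposed on $\sigma$.

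\begin{definition}[Credibility]\label{def:credible}
A robust implementation $\sigma$ is credible if, whenever an innocent list of mistakes is imposed and commonly known, no player gains by changing his strategy after the last mistake, including his choice of action.
\end{definition}

\subsection{Discussion} If no privately informed player deviates at the report stage, then the joint law of types and actions is exactly the one induced by $\varphi$. In a sender-receiver game, this covers all deviations by intermediaries, which is the requirement of Laclau, Renou and Venel. It also covers deviations by the receiver while talking, and by the sender at all stages but one. In a game of complete information, no stage is excepted.

Credibility is a form of sequential rationality that does not rest on a choice of beliefs off the equilibrium path. A player who is told exactly which mistakes have occurred still wishes to conform, and hence so does a player who only has a belief over innocent lists. Lists that falsify reports must be left out, since obedience may fail after a known false report even with a mediator. We make no claim about play after more than $k$ simultaneous deviations, and we do not claim that our equilibria are sequential equilibria.

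\section{Results}

We state the results here and explain the ideas. The proofs are in the Appendix. In all three theorems, a single horizon $T=O(n^6)$ serves for all games and all equilibria.

\subsection{The main result}

\begin{theorem}\label{th:main}
Robust mediation is possible on $\N$ if and only if $\N$ has at least four nodes, is 2-connected, and has no separating link.
\end{theorem}

A separating link can be closed without destroying 2-connectivity. This yields the following corollary.

\begin{corollary}\label{cor}
Let $n\ge4$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\N$ is 2-connected.
\item Robust mediation is possible on a network obtained from $\N$ by closing some links, possibly none.
\item Every communication equilibrium outcome of every game is a Nash equilibrium outcome of finitely many stages of cheap talk on $\N$.
\end{enumerate}
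\end{corollary}

The triangle satisfies (c), by Theorem 1 of Kuwahara (2026), but it does not satisfy (b). The fourth player is thus needed for robustness.

To see why a separating link is fatal, consider the middle network of Figure \ref{fig}. Let $u$ and $v$ deviate in turns, both pretending that $s$ has another type. When $u$ deviates, he also tells $v$ all that he has exchanged with $r$, including his keys. At the next stage $u$ is truthful, but $v$ knows enough to continue the false story. Player $r$ hears two coherent stories and cannot tell which is true.

The proof of sufficiency has three parts. First, we turn a broadcast to one's neighbors into a public announcement. Second, for each $j$, the players other than $j$ agree on a key that $j$ does not know. Here we use the fact that a past deviator resumes the protocol and remembers what he said: a disagreement across a link has two witnesses, and only one of them can be silenced when complaints are due. Third, the players compute the recommendations. Every secret is a sum of $n$ shares, and the $j$th share is known to all players except $j$. No player knows the secret, yet each share has at least three holders, so that a majority vote recovers it at any stage. A jointly controlled lottery is used to audit the non-linear steps.

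\subsection{Public announcements} The first part of the construction is the only one that needs the absence of separating links.

\begin{proposition}\label{prop}
Suppose either that $\N$ is 2-connected with no separating link and deviations are in $\Sigma_1$, or that $\N$ is $(2k+1)$-connected and deviations are in $\Sigma_k^+$. For every player $p$, there is a routine of $O(n^4)$ stages with the following property. If $p$ has broadcast $m\in M$ to $\N_p$ before the routine starts, then, whatever the earlier history and the deviations, every player almost surely decodes $m$ at its end. The prescribed messages depend only on $m$, on earlier messages of the routine and on fresh random draws.
\end{proposition}

We illustrate with the circle of Figure \ref{fig} and $p=s$. At stage 1, $s$ broadcasts $m$. Players $u$ and $v$ repeat $m$ in their broadcasts at stages 2 to 6. In addition, $u$ broadcasts a random key at stage 2. At stage 3, $s$ privately sends $v$ a tag that authenticates $m$ under this key, without disclosing the key. At stage 4, $v$ broadcasts this tag and a key of his own. At stage 5, $s$ sends $u$ a tag under the second key. At stage 6, both broadcast their tags.

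Suppose that $r$ cannot distinguish a play with message $m$ from a play with message $m'$. At each of stages 2 to 6, one of $u,v$ must deviate in the first play and the other in the second. Say that the first key is honestly drawn in the first play. There, $v$ cannot forge a tag for $m'$. So at stage 4 he deviates in the second play, and his own key is honestly drawn in the first. Now neither $u$ nor $v$ can produce a tag for $m'$ in the first play. Yet one of them is honest at stage 6 of the second play and produces one, a contradiction.

Applied to the circle formed by two disjoint paths, Proposition \ref{prop} gives a proof of the strong reliability theorem of Laclau, Renou and Venel (2020, Theorem 2), in which the designer chooses the message sets. We do not rely on their proof. Its mechanism lets all neighbors exchange real numbers privately, and the proof of Lemma \ref{lem:cut} below shows that no protocol is then strongly reliable on the middle network.

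\subsection{Credibility and multiple deviations} In the protocol behind Theorem \ref{th:main}, a complaint makes a key public. A lone deviator learns nothing from this, but the others may learn more than they should. When two nodes separate the network, some such leak is unavoidable: if one of them falls silent, the other hears all that the two sides tell each other.

\begin{theorem}\label{th:credible}
Robust and credible mediation is possible on $\N$ if and only if $\N$ is 3-connected.
\end{theorem}

With three disjoint paths, keys can be distributed without any complaints, and the same construction withstands much stronger deviators.

\begin{theorem}\label{th:k}
Let $k\ge1$. Robust mediation against $\Sigma_k^+$ is possible on $\N$ if and only if $\N$ is $(2k+1)$-connected. In that case, it can be made credible.
\end{theorem}

Informed deviators know every key and, from the report stage on, every recommendation. They can take control of each player in turn. They still cannot alter the recommendations.

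\section{Concluding remarks}

Our protocol depends on $\varphi$ but not on the payoffs or the prior. It is defined for any $\varphi:\Theta\to\Delta(A)$, and Appendix \ref{app:inc} shows that a lone deviator learns only what he could learn from the mediator. In particular, two disjoint paths between non-adjacent players, with all other links closed, suffice to transmit a message from a finite set robustly, and in such a way that no intermediary can learn it by a deviation of his own.

Two questions remain open. For $k\ge2$, Theorem \ref{th:k} gives a sufficient condition for robust mediation against $\Sigma_k$, but we do not know the exact one. Theorem \ref{th:main} suggests that it depends on how fast deviators can inform one another, and not only on connectivity. We also do not know which networks allow implementation in sequential equilibrium with finite message sets.

\appendix
\section*{Appendix}

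We prove Proposition \ref{prop}, then the sufficiency parts of the three theorems, then the necessity parts, and finally Corollary \ref{cor}.

All uncountable standard Borel spaces are isomorphic, so we take $M=\mathbb F_2[[\zeta]]$, the ring of formal power series with binary coefficients. An element is \emph{uniform} if its coefficients are independent fair bits. We use three facts.
\begin{itemize}
\item The uniform law is invariant under translations.
\item $M$ has no zero divisors. Hence an equation $cx=d$ with $c\neq0$ has at most one solution, and a uniform $x$ satisfies it with probability zero.
\item Rearranging coefficients identifies $M$ with $M^\ell$ and with $M^{\mathbb N}$, preserving uniform laws. A message can thus have finitely or countably many fields.
\end{itemize}
The format of each message is fixed in advance, so every message is well formed. Unspecified messages and fields are $0$, and a rule that is undefined returns a default value. A player who has deviated carries on from the messages he has actually sent.

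\section{Proof of Proposition \ref{prop}}

\subsection{The routine} The \emph{record} of a player consists of all messages he has received since the routine started, together with $m$ if he belongs to $\{p\}\cup\N_p$. The routine has $n$ blocks. At every stage of a block, every player $i$ broadcasts to $\N_i$ his record \emph{as it stood at the start of the block}.

In the $(2k+1)$-connected case, a block has one stage, and the description is complete. In the other case, this stage is followed by one \emph{test} for each pair $u<v$ of non-adjacent players other than $p$. The tests are run one after another, and use extra fields of the same broadcasts. By 2-connectivity, we can fix a path $P_u$ from $u$ to $p$ that avoids $v$, and a path $P_v$ from $v$ to $p$ that avoids $u$. The test has five steps.
\begin{enumerate}[label=\arabic*.]
\item Player $u$ broadcasts a uniform key $(\alpha,\beta)\in M^2$.
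\item The key is relayed by private messages along $P_u$ to $p$. Player $p$ computes the tag $(m,\alpha m+\beta)$, which is relayed by private messages along $P_v$ to $v$.
\item Player $v$ broadcasts the tag he received and a uniform key $(\alpha',\beta')$.
\item This key is relayed privately along $P_v$ to $p$, and the tag $(m,\alpha'm+\beta')$ is relayed privately along $P_u$ to $u$.
\item Players $u$ and $v$ simultaneously broadcast the tags they received.
\end{enumerate}
A test takes $O(n)$ stages, so the routine takes $O(n^4)$.

\subsection{Forgeries have probability zero} Write $(\alpha,\beta)$ and $(\alpha',\beta')$ for the keys actually broadcast. A test is \emph{forged} if nobody but $u$ and $v$ deviates during it and, for some $m'\ne m$, one of the following holds:
\begin{enumerate}[label=(F\arabic*)]
\item $u$ does not deviate at step 1, and $v$ broadcasts the tag $(m',\alpha m'+\beta)$ at step 3 or 5;
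\item $v$ does not deviate at step 3, and $u$ broadcasts the tag $(m',\alpha' m'+\beta')$ at step 5.
\end{enumerate}

Consider (F1), and condition on the types and on the whole history before the test. Player $v$ is not adjacent to $u$ and is not on $P_u$. His neighbors do not deviate, and the records they broadcast are already fixed. Hence the only random message he receives during the test is the tag. Since $\alpha m+\beta$ is independent of $\alpha$, so is the pair formed by this value and any tag $(m',y)$ that $v$ broadcasts. The event (F1) requires $\alpha(m'-m)=y-(\alpha m+\beta)$ with $m'\ne m$, which has probability zero. The argument for (F2) is the same, conditioning on the history before step 3 and exchanging $u$ and $v$.

\subsection{Decoding} A \emph{run} consists of a value $m$, sets of at most $k$ deviators for all stages of the routine ($k=1$ in the case of $\Sigma_1$), and all the messages of the routine, such that non-deviators send the prescribed messages for some values of the keys. It is \emph{regular} if no test is forged. The actual run is almost surely regular.

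\begin{lemma}\label{lem:pair}
Two regular runs $e,e'$ with values $m\neq m'$ give different final records to every player.
\end{lemma}

\begin{proof}
Suppose that player $r$ has the same final record in both. Consider the set of players whose records differ in the two runs. It contains $\{p\}\cup\N_p$, never shrinks, and never contains $r$. As there are $n$ blocks, it equals the same set $E$ at the start and at the end of some block. Let $X$ be the set of members of $E$ with a neighbor outside $E$. Then $p,r\notin X$, and $X$ separates $p$ from $r$.

Throughout this block, each $i\in X$ broadcasts the same messages to $\N_i$ in both runs, because a player outside $E$ hears them. But he is instructed to broadcast different records. So, at every stage of the block, each member of $X$ deviates in $e$ or in $e'$. Hence $|X|\le 2k$, which settles the $(2k+1)$-connected case.

In the other case, $X$ consists of two non-adjacent players $u<v$. At every stage of the block, one of them is the only deviator in $e$, and the other is the only deviator in $e'$. Consider the test of $u,v$ in this block. The keys are the same in both runs, and all relays are faithful in both. Exchanging the runs if necessary, assume that $u$ does not deviate at step 1 in $e$.

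If $v$ did not deviate at step 3 in $e'$, he would broadcast $(m',\alpha m'+\beta)$ in $e'$, hence in $e$, and (F1) would hold in $e$. So $v$ deviates at step 3 in $e'$, and therefore does not in $e$. At step 5, one of $u,v$ does not deviate in $e'$. He broadcasts the correct tag for $m'$ in $e'$, hence in $e$. Then (F1) or (F2) holds in $e$, a contradiction.
\end{proof}

The regular runs form a Borel set. Fix a player and a coefficient of $m$. His final records in the regular runs where this coefficient is $0$, and in those where it is $1$, form two analytic sets, disjoint by Lemma \ref{lem:pair}. By Lusin's theorem, two disjoint analytic sets are separated by a Borel set (Kechris, 1995, Theorem 14.7). Doing this for each coefficient gives a Borel decoding rule that is correct in all regular runs. \qed

\section{Proof of sufficiency}

We treat two cases together.
\begin{description}
\item[Case A] $k=1$, $\N$ is as in Theorem \ref{th:main}, and deviations are in $\Sigma_1$.
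\item[Case B] $\N$ is $(2k+1)$-connected, and deviations are in $\Sigma_k^+$.
\end{description}
In both cases $n\ge 2k+2$. We construct a robust implementation, which is credible in Case B. Since $\Sigma_1\subseteq\Sigma_1^+$, Case B with $k=1$ also gives sufficiency in Theorem \ref{th:credible}.

A \emph{round} consists of one stage, at which each player $i$ broadcasts a message to $\N_i$, followed by the $n$ routines of Proposition \ref{prop}, one after another. The message that $i$ actually broadcasts at the first stage is his \emph{announcement}. Almost surely, all players learn all announcements. At most $k$ players deviate in making them. A \emph{coin} is the sum $\rho$ of the announcements in a round where everyone is to announce a fresh uniform element. Since the announcements are simultaneous and someone does not deviate, $\rho$ is uniform conditional on the types and on the whole earlier history.

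\subsection{Keys}

\begin{lemma}\label{lem:keys}
There is a procedure, with instructions that do not depend on types, after which every player $i$ holds a key $\kappa^j\in M$ for each $j\ne i$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item under every deviation, for each $j$, the players other than $j$ almost surely hold the same $\kappa^j$;
\item if only player $h$ deviates, then $\kappa^h$ is uniform and independent of the pair formed by $\theta$ and the history of $h$. In Case B, this also holds if a list of mistakes is imposed and $h$ deviates only after the last mistake.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $\kappa^1,\dots,\kappa^n$ in turn, each without reference to the others. Fix $j$, and let $\N'$ be the network with $j$ removed.

\emph{Case A.} The network $\N'$ is connected. The root of a spanning tree of $\N'$ draws a uniform value, which is passed down the tree by private messages. Then, at a single stage, each player of $\N'$ broadcasts the value he holds to his neighbors in $\N'$. His \emph{candidate} is the message he actually sends at this stage. A round follows, in which each player of $\N'$ announces $1$ if a neighbor in $\N'$ has a candidate different from his own, and $0$ otherwise. If all players of $\N'$ announce $0$, each takes his candidate as $\kappa^j$. Otherwise all take $\kappa^j=0$.

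If the candidates are not all equal, then they differ across some link of $\N'$. Both endpoints are instructed to announce $1$, and at least one does. This proves (i). If only $j$ deviates, then the others all announce $0$, the key is the value drawn by the root, and no message received by $j$ depends on it. This proves (ii).

\emph{Case B.} The network $\N'$ is $2k$-connected. There are four steps.
\begin{enumerate}[label=\arabic*.]
\item At a single stage, each $i\ne j$ broadcasts a uniform pair to his neighbors in $\N'$. Let $(\alpha_i,\beta_i)$ be the pair actually sent. Its \emph{witnesses} are $i$ and these neighbors; there are at least $2k+1$ of them.
\item Each player of $\N'$ keeps a list of pairs for each $i$. It starts as $(\alpha_i,\beta_i)$ for a witness and as $(0,0)$ for the others. For $n$ stages, each player broadcasts his lists to his neighbors in $\N'$, and appends the lists he receives to his own.
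\item A coin $\rho$ is drawn. In the next round, for each $i$, the witnesses announce $y_i=\rho\alpha_i+\beta_i$, and everyone obtains $y_i$ by majority.
\item For each $i$, each player of $\N'$ selects the first pair $(\alpha,\beta)$ of his list with $\rho\alpha+\beta=y_i$. His key is the sum over $i$ of the selected values of $\alpha$.
\end{enumerate}

At a stage of step 2, let $S$ be the set of players whose list contains $(\alpha_i,\beta_i)$, so that $|S|\ge 2k+1$. Remove from $\N'$ the members of $S$ who deviate at this stage. Since $k<2k$, what remains is connected. It meets $S$ and contains all players of $\N'$ outside $S$. So $S$ grows unless it is all of $\N'$, and every final list contains the true pair. The lists are finite and fixed before $\rho$ is drawn. Hence, almost surely, no listed pair with $\alpha\ne\alpha_i$ satisfies $\rho(\alpha-\alpha_i)=\beta_i-\beta$. All players of $\N'$ thus obtain $\kappa^j=\sum_i\alpha_i$, which proves (i).

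For (ii), let $h=j$ and choose $i\ne j$ who makes no mistake at step 1. Mistakes are fixed messages, and $j$ is sent no lists. So $\rho$ and the other pairs are independent of $(\alpha_i,\beta_i)$, and the history of $j$ depends on this pair only through $y_i$. As $\beta_i$ is uniform, $\alpha_i$ remains uniform given $\theta$, this history and the other pairs. So does $\kappa^j$.
\end{proof}

\subsection{Computing with shares} Split each key into countably many elements of $M$, called \emph{pads}. Pads are assigned to their uses in advance, and no pad is assigned twice.

A \emph{$j$-datum} is a function of $\kappa^j$ and of past announcements. All players other than $j$ know it. To \emph{publish} it, they all announce it in one round. Since $n-1\ge2k+1$, the majority is correct.

A \emph{sharing} $[x]$ of $x\in M$ is a vector $(x^1,\dots,x^n)$ with sum $x$, where each share $x^j$ is a $j$-datum. A $j$-datum $x$ is shared by setting $x^j=x$ and the other shares to $0$. A public value is treated as a $1$-datum. Linear combinations of sharings with public coefficients are computed share by share, without communication.

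\head{Inputs.} To \emph{input} a value $x$ known to player $i$, take a new pad $\omega^j$ from each key, and publish $\omega^i$. Player $i$ now knows the \emph{mask} $\sum_j\omega^j$. In the next round he announces $x-\sum_j\omega^j$. Adding his announcement to the sharing $(\omega^1,\dots,\omega^n)$ gives a sharing of $x+\delta$, where the \emph{error} $\delta$ is his actual announcement minus the prescribed one.

\head{Products.} Let $x$ be a $j$-datum and $y$ an $l$-datum, possibly with $j=l$. Fix $k+1$ players outside $\{j,l\}$, which is possible as $n-2\ge 2k$. Take a new pad $\gamma$ from $\kappa^j$.
\begin{enumerate}[label=\arabic*.]
\item The $k+1$ players simultaneously input $xy$ and $\gamma y$. For player $i$, this gives sharings of $c_i=xy+\delta_i$ and $c_i'=\gamma y+\delta_i'$.
\item A coin $\rho$ is drawn, and then the $j$-datum $d=\rho x+\gamma$ is published.
\item For each $i$, all the shares of $[e_i]=\rho[c_i]+[c_i']-d[y]$ are published.
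\item The result is $[c_i]$, for the first $i$ with $e_i=0$.
\end{enumerate}
We have
\begin{equation}\label{eq:e}
e_i=\rho\,\delta_i+\delta_i'.
\end{equation}
One of the $k+1$ players does not deviate when announcing his inputs, and he has $e_i=0$. The errors are fixed before the coin is drawn, so almost surely $e_i=0$ implies $\delta_i=0$. The result is therefore almost surely a sharing of $xy$. Two arbitrary sharings are multiplied by doing this in parallel for all pairs of shares and adding the results.

\head{Functions.} Let $\xi^j$ be a $j$-datum with values in a fixed finite set, for each $j$. For any $M$-valued function $f$,
\begin{equation}\label{eq:f}
f(\xi^1,\dots,\xi^n)=\sum_{\eta}f(\eta)\prod_{j=1}^n\one\{\xi^j=\eta^j\}.
\end{equation}
The sum is finite, and each indicator is a $j$-datum. So a sharing of the left side is obtained by $n-1$ successive multiplications, run in parallel over $\eta$. Countably many functions can be evaluated in parallel in the same rounds. Parallel products use the same coin and different pads. A countable union of null events is null, so almost surely all the results are correct.

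\subsection{The lottery} Fix a game and a communication equilibrium $\varphi$. For each $\theta\in\Theta$, partition $[0,1]$ into intervals of lengths $\varphi(a|\theta)$, $a\in A$. Let $U$ be a sequence of bits, read as a binary expansion. Let $\lambda(\theta,U)$ be the least $\ell$ such that the closed dyadic interval given by the first $\ell$ bits of $U$ lies in the interior of one of these intervals, and let $a(\theta,U)$ be the corresponding action profile. If $U$ is uniform, then $\lambda$ is almost surely finite and $a(\theta,U)$ has law $\varphi(\cdot|\theta)$.

The index $\lambda$ is informative about types and actions, so we hide it behind a random delay. For uniform $U$, let
\[
F(\ell)=\min_{(\theta,a):\ \varphi(a|\theta)>0}\ \PP\big(\lambda(\theta,U)\le \ell\ \big|\ a(\theta,U)=a\big).
\]
This is a distribution function on $\mathbb N$, and it stochastically dominates each of the finitely many conditional laws involved. By the monotone coupling, there is an integer-valued Borel function $\Lambda(\theta,a,\ell,z)\ge \ell$, defined for all $z\in M$, with the following property:
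\begin{equation}\label{eq:delay}
\begin{gathered}
\text{if $U$ and $z$ are independent and uniform, then for every $\theta$ the variable}\\
\text{$\Lambda(\theta,a(\theta,U),\lambda(\theta,U),z)$ has law $F$ and is independent of $a(\theta,U)$.}
\end{gathered}
\end{equation}

\subsection{The protocol} Choose $L$ and surjections $\pi_i:\{0,1\}^L\to\Theta_i$. Identify the actions of each player with distinct non-zero elements of $M$. The profile $\sigma$ has four phases.

\emph{Phase 1.} The players construct the keys. One pad $z^j$ of each key $\kappa^j$ is set aside.

\emph{Phase 2.} The players simultaneously input values $x_1,\dots,x_n$. The first $L$ coefficients of $x_i$ are a fixed preimage of $\theta_i$ under $\pi_i$, and the remaining ones, its \emph{tail}, are fresh fair bits. The report stage $t^*$ is the stage at which the masked inputs are announced. Let $\hat x_i$ be the actual announcement of $i$ plus his mask, as computed from his own history. Let $\hat\theta_i$ be the image under $\pi_i$ of the first $L$ coefficients of $\hat x_i$, and let $U$ be the tail of $\sum_i\hat x_i$. Write $a=a(\hat\theta,U)$, $\lambda=\lambda(\hat\theta,U)$ and $\Lambda_i=\Lambda(\hat\theta,a,\lambda,z^i)$.

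\emph{Phase 3.} For all $i\in I$ and $\ell\in\mathbb N$, in parallel, the players compute a sharing of
\[
Y_{i,\ell}=\begin{cases}a_i&\text{if $\lambda\le\ell$ and $\Lambda_i\le \ell$,}\\ 0&\text{otherwise.}\end{cases}
\]
Formula \eqref{eq:f} applies. Take for $\xi^j$ the first $L+\ell$ coefficients of the $j$th shares of $\hat x_1,\dots,\hat x_n$. When $j=i$, add the finitely many indicators $\one\{\Lambda(\theta',a',\ell',z^i)\le\ell\}$, for $\theta'\in\Theta$, $a'\in A$ and $\ell'\le\ell$. Addition in $M$ is coefficientwise, so these data determine $Y_{i,\ell}$.

\emph{Phase 4.} For all $i$ and $\ell$, the $i$th share of $Y_{i,\ell}$ is published. Player $i$ knows the other shares. He recovers the sequence $(Y_{i,\ell})_\ell$ and plays its first non-zero term.

\medskip
There are $O(n)$ rounds of $O(n^5)$ stages each, and $O(n^2)$ further stages. So $T=O(n^6)$, whatever the game.

\subsection{Robustness} Condition (i) of Definition \ref{def:robust} holds by construction. For (ii), fix a deviation and a player $i\notin D_{t^*}$. Condition on the types, on the history before $t^*$, and on the messages of the other players at $t^*$. This fixes $\hat\theta$ and all the $\hat x_j$ with $j\ne i$, while the tail of $\hat x_i$ is uniform. So $U$ is uniform and independent of $(\theta,\hat\theta)$. Almost surely, all computations are correct and $\lambda$ is finite. Each $\Lambda_i$ is then finite, whatever the value of $z^i$. The players therefore play $a(\hat\theta,U)$, which has the required conditional law.

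\subsection{Incentives}\label{app:inc} Fix a player $h$, an innocent list of mistakes (empty in Case A), and a strategy of $h$ that agrees with $\sigma_h$ up to the last mistake. The messages are those of a profile in $\Sigma_k(\sigma)$, so all computations are almost surely correct. If $h$ conforms, he obtains his payoff under $\varphi$. We show that he cannot obtain more. The empty list then gives Nash equilibrium, and the other lists give credibility.

First, $\hat\theta_{-h}=\theta_{-h}$. This could fail only if the list fixed the announcement at $t^*$ of a player $i$ with at least two types. By Lemma \ref{lem:keys}(ii), when the list is imposed on $\sigma$, the mask of $i$ is uniform and independent of $\theta$. So $\hat\theta_i$ would be independent of $\theta_i$ and would take every value with positive probability, and the list would not be innocent.

Next, we give $h$ extra information, which he is free to ignore. From Phase 2 on, just after the first stage of each round, we tell him all the announcements, both actual and prescribed. He then knows the error of every input by another player. The routines that complete the round tell him nothing more, since their messages are generated from the announcements, the listed mistakes, his own messages and fresh draws.

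Let the inputs $x_i$, $i\ne h$, be drawn at the outset, and put $Z=(\theta,(x_i)_{i\ne h},z^h)$. Let $W$ be all the information of $h$ at the end of Phase 3. We claim that
\begin{equation}\label{eq:W}
\text{the law of $W$ conditional on $Z$ depends only on $\theta_h$.}
\end{equation}
This holds for his information at the end of Phase 1, by Lemma \ref{lem:keys}(ii) and because the instructions of that phase ignore types. Phases 2 and 3 consist of $n$ successive operations: the reports and $n-1$ parallel multiplications. Fix one of them. Condition on $Z$, on the information of $h$ at its start, and on the pads of $\kappa^h$ assigned to earlier operations. This fixes the values that the others are to report and the values to be multiplied. The remaining pads of $\kappa^h$ are independent and uniform, since no message after Phase 1 has depended on them. It suffices to show that the conditional law of what $h$ learns during the operation depends only on his information at its start. The prescribed announcements of the other players are of five kinds.
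\begin{enumerate}[label=(\alph*)]
\item Published $j$-data with $j\ne h$. He already knows them.
\item One item for each input: the pad $\omega^h$ if the input is his own, and the masked value otherwise. Each item has its own pad $\omega^h$ as a summand. So these items are independent and uniform, and they are jointly independent of the pads $\gamma$.
\item Contributions to the coin, which are fresh and uniform.
\item The values $d=\rho x+\gamma$ in the products with $j=h$. By (b) and (c), their pads $\gamma$ are still independent and uniform given all that $h$ has seen. So these values are independent and uniform too.
\item The $h$th shares of the $[e_i]$. By \eqref{eq:e}, each equals $\rho\delta_i+\delta_i'$ minus the other shares, so he can compute it.
\end{enumerate}
This proves \eqref{eq:W}.

Both $\hat x_h$ and the errors $\hat x_i-x_i$, $i\ne h$, are functions of $W$. By \eqref{eq:W}, conditional on $(\theta,W)$, the tails of the $x_i$, $i\ne h$, and the pad $z^h$ are independent and uniform. Hence so are $U$ and $z^h$. By \eqref{eq:delay}, conditional on $(\theta,W)$, the profile $a$ has law $\varphi(\cdot|\hat\theta_h,\theta_{-h})$, and $\Lambda_h$ has law $F$ and is independent of $a$. The shares published in Phase 4 are functions of $(W,a_h,\Lambda_h)$, and the other players play $a_{-h}$.

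Player $h$ can therefore obtain the same payoff against the mediator. He draws $W$ from its law given $\theta_h$ and draws $\Lambda_h$ from $F$. He reports $\hat\theta_h$, receives $a_h$, simulates Phase 4, and acts as he would have acted. This is a lottery over misreports and maps $A_h\to A_h$, drawn independently of $\theta_{-h}$ given $\theta_h$. Since $\varphi$ is a communication equilibrium, it is not profitable. \qed

\section{Proof of necessity}

We write each behavioral strategy as a Borel function of the player's type, his history and a private random seed. Since Definition \ref{def:robust} applies to every deviation, we may also let the deviators share a seed: we apply the definition for each value of the seed and integrate. In the games below, type sets and action sets are singletons, and payoffs are constant, unless stated otherwise.

\subsection{Small separating sets}

\begin{lemma}\label{lem:cut}
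Let $X$ be a separating set. If $|X|\le1$, or if $X$ consists of two adjacent nodes, then robust mediation against $\Sigma_1$ is impossible. If $|X|\le2k$, then robust mediation against $\Sigma_k^+$ is impossible.
\end{lemma}

\begin{proof}
Let $X$ separate $s$ from $r$. Player $s$ has a uniform type in $\{0,1\}$, player $r$ chooses a bit, and $\varphi$ recommends $\theta_s$ to $r$. If $\sigma$ implements $\varphi$ robustly, then $r$ almost surely plays $\theta_s$ whenever only members of $X$ deviate.

Let $B$ be the component of $r$ when $X$ is removed, and let $C=I\setminus B$. Take one copy of $B$ and two copies $C^0,C^1$ of $C$, with independent seeds, where $s$ has type $\epsilon$ in $C^\epsilon$. Messages from $B$ are delivered to both copies. All players outside $X$ follow $\sigma$. Each $u\in X$ has two copies $u^0,u^1$. At each stage one of them, the \emph{leader}, follows $\sigma$. The other, the \emph{follower}, sends the same messages as the leader, with one exception below that $B$ does not observe. So the messages received by $B$ are well defined.

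We show that, for fixed seeds of $C^{1-\epsilon}$, the pair $(C^\epsilon,B)$ plays an admissible deviation from $\sigma$, in which only followers deviate. Then $r$ almost surely plays both $0$ and $1$, which is absurd.

For informed deviations, split $X$ into sets $X_0,X_1$ of size at most $k$. At all stages, the leader of $u\in X_\epsilon$ is $u^\epsilon$. The followers in $C^\epsilon$ are the members of $X_{1-\epsilon}$. They observe all past messages of $(C^\epsilon,B)$. Given the seeds, they can therefore reconstruct the history of $C^{1-\epsilon}$ and compute the messages of their leaders. If $|X|\le1$, this deviation is in $\Sigma_1$, since the member of $X$, if any, sees all messages exchanged with $B$.

Now let $X=\{u,v\}$ be a link. The leaders are $u^1,v^0$ at odd stages and $u^0,v^1$ at even stages, so each copy of $C$ has one follower per stage. The \emph{log} of $u$ consists of the messages he has received from $B$ and those he has sent, except his private messages to $v$. It is the same for both copies of $u$. The log of $v$ is defined likewise. The exception is that a follower replaces his private message to the other member of $X$ by a code for his own log through the previous stage.

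Fix the seeds of $C^1$. By induction on $t$, the history of $C^1$ through stage $t$ is a function of the two logs through stage $t$. Suppose that $u^0$ is a follower at stage $t$. If $t=1$, he computes the messages of $u^1$ from the seeds. If $t\ge2$, then $v^0$ was a follower at stage $t-1$, and sent him the log of $v$ through stage $t-2$. So $u^0$ knows the history of $C^1$ through stage $t-2$. At stage $t-1$, all members of $C^1$ except $u^1$ followed $\sigma$, so he can compute their messages. His own log determines what $u^1$ sent, and what $u^1$ received from $B$, at that stage. He thus knows the whole history of $u^1$ and can compute the messages of $u^1$ at stage $t$. The other followers are symmetric, so both deviations are in $\Sigma_1$.
\end{proof}

\subsection{Small complete networks}

\begin{lemma}\label{lem:small}
Let $\N$ be complete. If $n\le3$, then robust mediation against $\Sigma_1$ is impossible. If $n\le2k+1$, then robust mediation against $\Sigma_k^+$ is impossible.
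\end{lemma}

\begin{proof}
The type of player $1$ is a pair of bits $y=(y_0,y_1)$, and the type of player $n$ is a bit $z$. The three bits are independent and fair. Player $n$ chooses $(c_0,c_1)\in\{0,1\}^2$ and earns $2\cdot\one\{c_z=y_z\}+\one\{c_{1-z}=y_{1-z}\}$. The mediator recommends $c_z=y_z$ and $c_{1-z}=0$. This is a communication equilibrium: player $n$ earns $5/2$, and at most $2$ if he misreports. Suppose that $\sigma$ implements it robustly, with report stage $t^*$.

Let player $n$ behave as type $0$ before $t^*$, whatever his type, while the others follow $\sigma$. Let $w$ consist of the messages he sends before $t^*$ and those he receives up to and including $t^*$. The law of $(y,w)$ does not depend on $z$. We show that $q(w)=\PP(y_1=1|w)$ is almost surely $0$ or $1$. Then type $0$, by following $\sigma$, learns $y_1$ from $w$ and $y_0$ from his prescribed action. He can earn $3$, so $\sigma$ is not an equilibrium.

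From now on, condition on $z=1$. Player $n$ imitates type $0$ before $t^*$, and follows $\sigma$ from $t^*$ on. Split the other players into sets $X_0\ni1$ and $X_1$, each of size at most $k$ (with $k=1$ for $\Sigma_1$). For $\epsilon\in\{0,1\}$, we define a \emph{scenario} $\epsilon$ in which the members of $X_\epsilon$ know $w$ after stage $t^*$. If deviators are informed, or if $n=2$, nobody deviates at $t^*$. Otherwise $n=3$, and the member of $X_{1-\epsilon}$ deviates at $t^*$ in a single message. He replaces his private message to the member of $X_\epsilon$ by a code for all the messages he sent or received before $t^*$ and for his other messages at $t^*$. The law of $(y,w)$ is unchanged in both scenarios. In scenario $0$, neither $1$ nor $n$ deviates at $t^*$, so $c_1=y_1$ almost surely under all later deviations.

Let $H_\epsilon$ consist of $y$ and of all the messages through stage $t^*$ in scenario $\epsilon$, except those that $n$ sends at $t^*$. Consider the following hybrid play. Draw $w$. Draw $H_0$ and $H_1$ independently from their conditional laws given $w$. Draw the messages of $n$ at $t^*$ according to $\sigma$, and append them to both. After $t^*$, all players follow $\sigma$, but the members of $X_1$ take their types and earlier histories from $H_0$, and the members of $X_0$ take theirs from $H_1$.

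The hybrid is a play of scenario $0$ in which $X_0$ deviates after $t^*$, drawing $H_1$ from $w$ with a shared seed. Hence $c_1=y_1(H_0)$ almost surely. It is also a play of scenario $1$ in which $X_1$ deviates after $t^*$, drawing $H_0$ from $w$.

Modify this second deviation. For $\eta\in\{0,1\}$, let $X_1$ draw $H_0$ conditionally on $w$ and on $y_1(H_0)=\eta$ whenever this event has positive probability given $w$, and as before otherwise. The new law is absolutely continuous with respect to that of the hybrid, so $c_1=y_1(H_0)$ still holds almost surely. Thus $\PP(c_1=1)$ equals $\PP(q>0)$ if $\eta=1$, and $\PP(q=1)$ if $\eta=0$. The two deviations coincide through stage $t^*$. They give the same law to $(\theta,\hat\theta)$ and hence, by Definition \ref{def:robust}(ii), to types and actions. So $\PP(0<q<1)=0$.
\end{proof}

A network that is not complete has a separating set of size $n-2$. Lemmas \ref{lem:cut} and \ref{lem:small} therefore give the necessity parts of Theorems \ref{th:main} and \ref{th:k}.

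\subsection{Credibility}\label{app:cred} By Theorem \ref{th:main}, it remains to rule out a pair $\{u,v\}$ that separates two players $s$ and $r$. Let $s$, $r$ and $v$ each choose a bit, and let $v$ earn $\one\{a_v=a_s\}$. The mediator recommends the same fair bit to $s$ and $r$, and recommends $0$ to $v$. This is a communication equilibrium, in which $v$ earns $1/2$. Suppose that $\sigma$ implements it robustly. Impose the list of mistakes in which $u$ sends $0$ to every group at every stage. It is innocent, since there is no private information. By robustness, $a_s=a_r$ almost surely, and $v$ earns $1/2$ if he conforms.

Let $B$ be the component of $r$ when $u$ and $v$ are removed, and let $B'=I\setminus(B\cup\{u,v\})$. Conditional on the history of $v$, the histories of $B$ and $B'$ are independent. This follows by induction on the stage: the new messages of $B$, of $B'$ and of $v$ are drawn independently from their respective histories, and $v$ observes a function of the first and a function of the second, which preserves the product form.

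So $a_s$ and $a_r$ are independent given the final history of $v$. Being equal, they are almost surely determined by it. Player $v$ can earn $1$ by changing only his action, and $\sigma$ is not credible. This completes the proof of Theorem \ref{th:credible}. \qed

\section{Proof of Corollary \ref{cor}}

(a) implies (b). Let $\{u,v\}$ be a separating link of a 2-connected network. When $u$ and $v$ are removed, every component is adjacent to both of them. So there are two internally disjoint paths from $u$ to $v$ that do not use the link. One of them survives the removal of any other node, and the network thus remains 2-connected when the link is closed. Repeat until no separating link is left, and apply Theorem \ref{th:main}.

(b) implies (c). Play the same equilibrium on $\N$, sending $0$ to the groups that are unavailable in the smaller network and ignoring all messages sent to them. These groups give a lone deviator neither influence nor information.

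(c) implies (a). If $\N$ is disconnected, players in different components cannot play a common fair bit. If a single node $v$ separates $\N$, the argument of Appendix \ref{app:cred}, without $u$ and without mistakes, shows that the outcome described there is not a Nash equilibrium outcome. \qed

\begin{thebibliography}{99}
\bibitem{AOP} B. Alon, E. Omri and A. Paskin-Cherniavsky (2020). MPC with friends and foes. \emph{CRYPTO}.
\bibitem{Ba} I. B\'ar\'any (1992). Fair distribution protocols or how the players replace fortune. \emph{Mathematics of Operations Research} 17.
\bibitem{BGW} M. Ben-Or, S. Goldwasser and A. Wigderson (1988). Completeness theorems for non-cryptographic fault-tolerant distributed computation. \emph{STOC}.
\bibitem{CDDHR} R. Cramer, I. Damg{\aa}rd, S. Dziembowski, M. Hirt and T. Rabin (1999). Efficient multiparty computations secure against an adaptive adversary. \emph{EUROCRYPT}.
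\bibitem{DEK} A. Dalskov, D. Escudero and M. Keller (2021). Fantastic Four: honest-majority four-party secure computation with malicious security. \emph{USENIX Security}.
\bibitem{Da} B. David, G. Deligios, A. Goel, Y. Ishai, A. Konring, E. Kushilevitz, C.-D. Liu-Zhang and V. Narayanan (2023). Perfect MPC over layered graphs. \emph{CRYPTO}.
\bibitem{DDWY} D. Dolev, C. Dwork, O. Waarts and M. Yung (1993). Perfectly secure message transmission. \emph{Journal of the ACM} 40.
\bibitem{FLM} M. Fischer, N. Lynch and M. Merritt (1986). Easy impossibility proofs for distributed consensus problems. \emph{Distributed Computing} 1.
\bibitem{F86} F. Forges (1986). An approach to communication equilibria. \emph{Econometrica} 54.
\bibitem{F90} F. Forges (1990). Universal mechanisms. \emph{Econometrica} 58.
\bibitem{FW} M. Franklin and R. Wright (2000). Secure communication in minimal connectivity models. \emph{Journal of Cryptology} 13.
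\bibitem{GH} I. Geffner and J. Halpern (2024). Communication games, sequential equilibrium, and mediators. arXiv:2309.14618.
\bibitem{Ge} D. Gerardi (2004). Unmediated communication in games with complete and incomplete information. \emph{Journal of Economic Theory} 114.
\bibitem{HLP} S. Halevi, Y. Lindell and B. Pinkas (2011). Secure computation on the web: computing without simultaneous interaction. \emph{CRYPTO}.
\bibitem{Ke} A. Kechris (1995). \emph{Classical Descriptive Set Theory}. Springer.
\bibitem{KNV} M. Khan, S. Naqvi and N. Vaidya (2019). Exact Byzantine consensus on undirected graphs under local broadcast model. \emph{PODC}.
\bibitem{Ku} K. Kuwahara (2026). When communication design substitutes for information design. arXiv:2612.44555.
\bibitem{LRV20} M. Laclau, L. Renou and X. Venel (2020). Robust communication on networks. arXiv:2007.00457.
\bibitem{LRV24} M. Laclau, L. Renou and X. Venel (2024). Communication on networks and strong reliability. \emph{Journal of Economic Theory}, article 105822.
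\bibitem{Ma} U. Maurer (2006). Secure multi-party computation made simple. \emph{Discrete Applied Mathematics} 154.
\bibitem{My} R. Myerson (1986). Multistage games with communication. \emph{Econometrica} 54.
\bibitem{OY} R. Ostrovsky and M. Yung (1991). How to withstand mobile virus attacks. \emph{PODC}.
\bibitem{RT} L. Renou and T. Tomala (2012). Mechanism design and communication networks. \emph{Theoretical Economics} 7.
\bibitem{Ri} T. Rivera (2018). Incentives and the structure of communication. \emph{Journal of Economic Theory} 175.
\bibitem{SW} N. Santoro and P. Widmayer (1989). Time is not a healer. \emph{STACS}.
\end{thebibliography}

\end{document}
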